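# A short proof of the cross-curvature formula for costs u(⟨x,y⟩)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen computed the Ma–Trudinger–Wang tensor of the transport cost $c(x,y)=u(\langle x,y\rangle)$ and determined when it vanishes on null vectors. We give a short proof of both results. In terms of the momentum $p=\nabla_xc$, the Hessian of $-c$ is the quadratic form $\xi\mapsto f(\langle x,p\rangle)\langle\xi,p\rangle^2$, where $f$ is a function of one variable. The three terms of Nguyen's formula are the three terms of Leibniz's rule for this product, and his nonlinear fourth-order differential equation is $f''=0$.

## 1. The theorem and earlier work

### Notation

Let $\langle\cdot,\cdot\rangle$ be a nondegenerate bilinear form on $\mathbb R^n$. Let $u$ be a $C^4$ function on an open interval, with $u'\ne0$, and let $s$ be its inverse. Write $s_i=s^{(i)}$ and
$$
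\delta=s_1^2-s_0s_2,\qquad \gamma=s_1s_3-s_2^2,\qquad
N=\delta s_4+s_0s_3^2-2s_1s_2s_3+s_2^3 .
$$
Consider the cost $c(x,y)=u(\langle x,y\rangle)$. At a point $(x,y)$, the functions above are always evaluated at $c(x,y)$. As in [5], we work on an open set $\Omega\subset\mathbb R^n\times\mathbb R^n$ on which $s_1\delta\ne0$.

Let $D_\xi$ and $\bar D_\eta$ denote directional derivatives in $x$ and in $y$. Define the momentum $p(x,y)$ and the mixed Hessian $B$ by
$$
\langle\xi,p\rangle=D_\xi c,\qquad B\eta=\bar D_\eta p .
$$
We will see that $B$ is invertible. The squared length of $(\xi,\eta)$ in the Kim–McCann metric [1] is
$$
J=-D_\xi\bar D_\eta c=-\langle\xi,B\eta\rangle ,
$$
and $(\xi,\eta)$ is *null* if $J=0$. The *cross-curvature*, or MTW tensor [1, 4], is defined, with the normalization of [5], by
$$
\operatorname{cross}(\xi,\eta)=\tfrac12\big(\bar D_\Gamma D_\xi^2c-\bar D_\eta^2D_\xi^2c\big),
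\qquad \Gamma=B^{-1}\bar D_\eta^2p. \tag{1}
$$
The weak MTW condition (A3w) says that the cross-curvature is nonnegative on null vectors.

### The main theorem

**Theorem 1** (Nguyen [5, Theorem 1]). *Let $(x,y)\in\Omega$ and $\xi,\eta\in\mathbb R^n$, and put $Q=\langle\xi,y\rangle\langle x,\eta\rangle$. Then*
$$
\operatorname{cross}(\xi,\eta)=\frac{N}{2\delta s_1^5}\,Q^2-\frac{2\gamma}{s_1^4}\,QJ+\frac{s_2}{s_1}\,J^2. \tag{2}
$$
*In particular, the cross-curvature of a null vector is $KQ^2$, where $K=N/(2\delta s_1^5)$. It vanishes if $s$ solves $N=0$.*

*For $n\ge2$, condition (A3w) holds on $\Omega$ if and only if $K\ge0$ on $\Omega$. The same equivalence holds at each individual point with $x\neq0$ and $y\ne0$.*

### What was known

Special cases were known before [5]. The bilinear cost has zero cross-curvature, and Wong and Yang [7] showed that the logarithmic cost has constant cross-curvature.

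The only proof of the general formula that I know is Nguyen's. It inverts $B$, computes $\Gamma$, and computes the third and fourth derivatives of $c$ in (1) in terms of $u',\dots,u''''$. It then eliminates $\langle\xi,\eta\rangle$ in favour of $J$ and substitutes the formulas for the first four derivatives of an inverse function. The polynomial $N$ emerges after an expansion over the denominator $s_1^{12}$. A separate computation solves $N=0$.

### What is new

The contribution of this note is the proof. It differentiates the identity $s(c)=\langle x,y\rangle$ twice and applies Leibniz's rule. It never computes $B^{-1}$, $\Gamma$, the two terms of (1) separately, or the higher derivatives of $u$. The only polynomial identity it needs is the one-line identity (5).

The same argument gives Nguyen's solution of $N=0$ (Section 3). It also turns the sign conditions on the cross-curvature into convexity conditions on one function (Section 4). We do not revisit the results of [5] on the sphere, the hyperboloid, or divergences.

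Two ingredients should be credited.

- Viewing the MTW tensor as a second derivative in the momentum goes back to Ma, Trudinger and Wang [4]; see also [1, 3]. It is used for other families of costs in [2, 6]. Step 2 below includes the proof.
- The identities in Step 1 appear in [5, Section 5], where they are used to study optimal maps after the curvature has been computed. The observation here is that they already determine the curvature.

## 2. Proof of Theorem 1

Formula (2) is local, so we may restrict $s$ to an open interval $I$ on which $s_1\delta\ne0$. The function $\zeta=s_0/s_1$ has derivative $\delta/s_1^2\ne0$. We can therefore define a $C^2$ function $f$ on the interval $\zeta(I)$ by
$$
f(s_0/s_1)=s_2/s_1. \tag{3}
$$
Its derivatives at $s_0/s_1$ are
$$
f'=\frac{\gamma}{\delta},\qquad f''=\frac{s_1^3N}{\delta^3}. \tag{4}
$$
The first formula holds because $(s_2/s_1)'=\gamma/s_1^2$. The second holds because
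$$
\gamma'\delta-\gamma\delta'
=(s_1s_4-s_2s_3)(s_1^2-s_0s_2)-(s_1s_3-s_2^2)(s_1s_2-s_0s_3)=s_1N. \tag{5}
$$

**Step 1: the Hessian of the cost.** The right side of $s(c)=\langle x,y\rangle$ is linear in $x$. Applying $D_\xi$ once and twice gives
$$
s_1\langle\xi,p\rangle=\langle\xi,y\rangle,\qquad
s_1D_\xi^2c+s_2\langle\xi,p\rangle^2=0 .
$$
The first identity says that $y=s_1p$, so $\langle x,p\rangle=s_0/s_1$. By (3), the second identity becomes
$$
\boxed{\,-D_\xi^2c=f(\langle x,p\rangle)\,\langle\xi,p\rangle^2 .\,} \tag{6}
$$

**Step 2: move the momentum along a line.** Fix $x$. By Step 1, the map $y\mapsto p$ has the differentiable left inverse $p\mapsto s'\big(\zeta^{-1}(\langle x,p\rangle)\big)\,p$. Hence $B$ is invertible, and there is a $C^3$ curve $y(t)$ with $y(0)=y$ and
$$
p(x,y(t))=p(x,y)+tB\eta .
$$
Dots will denote $t$-derivatives at $0$. Differentiating gives $\dot y=\eta$ and $B\ddot y+\bar D_\eta^2p=0$, so $\ddot y=-\Gamma$. By the chain rule, definition (1) therefore reads
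$$
\operatorname{cross}(\xi,\eta)=-\frac12\,\frac{d^2}{dt^2}\Big|_{t=0}D_\xi^2c\,(x,y(t)). \tag{7}
$$

**Step 3: Leibniz's rule.** Along this curve, $z=\langle x,p\rangle$ and $a=\langle\xi,p\rangle$ are affine in $t$, and $\dot a=-J$. Put $X=a\dot z$. By (6) and (7),
$$
\operatorname{cross}(\xi,\eta)=\frac12\,\frac{d^2}{dt^2}\Big|_{t=0}\big(f(z)a^2\big)
=\tfrac12f''X^2-2f'XJ+fJ^2. \tag{8}
$$
Finally, $a=\langle\xi,y\rangle/s_1$, and $\dot z=\zeta'\dot c=(\delta/s_1^2)\,\langle x,\eta\rangle/s_1$. Thus $X=\delta Q/s_1^4$. Substituting this, (3) and (4) into (8) gives (2), term by term.

**The sign criterion.** On null vectors, (2) equals $KQ^2$. So $K\ge0$ implies (A3w), and $N=0$ implies that the cross-curvature vanishes on null vectors.

For the converse, let $n\ge2$ and $x,y\neq0$. Choose $\eta$ outside the two proper subspaces $\{\eta:\langle x,\eta\rangle=0\}$ and $B^{-1}(\mathbb Ry)$. Then $y$ and $B\eta$ are linearly independent, so
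$$
(Q,J)\text{ takes every value in }\mathbb R^2\text{ as }\xi\text{ varies.} \tag{9}
$$
Taking $(Q,J)=(1,0)$ shows that (A3w) at $(x,y)$ forces $K\ge0$ there. Such points are dense in $\Omega$ and $K$ is continuous, which completes the proof. ∎

## 3. The equation N = 0

**Theorem 2** (Nguyen [5, Theorem 2]). *Prescribe $s_0,s_1,s_2,s_3$ at a point $v_0$, with $s_1\delta\ne0$ there. On any open interval containing $v_0$, the equation $N=0$ has exactly one $C^4$ solution with these data. For this solution, the functions*
$$
S=\frac{s_1s_2-s_0s_3}{\delta},\qquad P=\frac{s_2^2-s_1s_3}{\delta}
$$
*are constant, and*
$$
s''-Ss'+Ps=0. \tag{10}
$$
*Its form is determined by the roots of $\lambda^2-S\lambda+P$:*

| Roots | $s(v)$ | Conditions |
|---|---|---|
| real, $\lambda_1<\lambda_2$ | $A_1e^{\lambda_1v}+A_2e^{\lambda_2v}$ | $A_1A_2\ne0$ |
| double, $\lambda=S/2$ | $(A_0+A_1v)e^{\lambda v}$ | $A_1\ne0$ |
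| $\mu\pm i\nu$ with $\nu>0$ | $Ae^{\mu v}\sin(\nu v+\theta)$ | $A>0$ |

*Proof.* Wherever $\delta\ne0$, the pair $(S,P)$ is the unique solution of
$$
s_2=Ss_1-Ps_0,\qquad s_3=Ss_2-Ps_1. \tag{11}
$$
Consider an interval on which $s_1\delta\ne0$. By (4), $N\equiv0$ if and only if $f$ is affine, say $f(z)=\alpha-\beta z$. By (3), this means $s_2=\alpha s_1-\beta s_0$. Differentiating and comparing with (11) then gives $S\equiv\alpha$ and $P\equiv\beta$.

For existence, solve (10) with coefficients $S(v_0),P(v_0)$ and the prescribed values of $s_0,s_1$. By (11), the solution has the prescribed $s_2,s_3$. It satisfies $N=0$ near $v_0$, and hence everywhere because it is analytic.

For uniqueness, take any solution, and let $L$ be the component of $\{\delta\ne0\}$ containing $v_0$. Zeros of $s_1$ in $L$ are simple, hence isolated. The continuous functions $S,P$ are locally constant away from these zeros, so they are constant on $L$. Since $\delta'=S\delta$, the function $\delta$ cannot tend to zero at a finite endpoint of $L$. Thus $L$ is the whole interval, and (10) determines $s$.

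The table lists the solutions of (10). The conditions on the coefficients exclude only the functions $Ae^{\lambda v}$, for which $\delta=0$. ∎

## 4. Sign conditions as convexity

Formula (8) also describes when the cross-curvature is nonnegative on all vectors, not only on null ones.

**Corollary 3.** *Let $n\ge2$, let $s_1\delta\neq0$ on an open interval $I$, and let $\Omega=\{(x,y):\langle x,y\rangle\in s(I)\}$. Define $f$ by (3). On $\Omega$:*

1. *Condition (A3w) holds if and only if $f$ is convex.*
2. *The cross-curvature vanishes on all null vectors if and only if $f$ is affine.*
3. *The cross-curvature is nonnegative on all vectors if and only if either $f\equiv0$, or $f>0$ and $1/f$ is concave.*

*Proof.* Every number in $s(I)$ equals $\langle x,y\rangle$ for some nonzero $x,y$. At such a point, $(X,J)$ takes every value in $\mathbb R^2$, by (9). Setting $J=0$ in (8) gives the first two statements.

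The quadratic form (8) is positive semidefinite exactly when
$$
f\ge0,\qquad f''\ge0,\qquad ff''\ge2(f')^2 .
$$
Where $f>0$, these inequalities are equivalent to $(1/f)''\le0$. A concave function cannot tend to $+\infty$ at a finite endpoint. So if the inequalities hold throughout $\zeta(I)$, then any component of $\{f>0\}$ is all of $\zeta(I)$. This gives the third statement. ∎

For example, (3) gives the following.

| Cost | $f(z)$ | Cross-curvature |
|---|---|---|
| $-\langle x,y\rangle$ | $0$ | $0$ |
| $\log(1+\langle x,y\rangle)$ | $1$ | $J^2$ |
| $-r^{-1}\operatorname{arcsinh}(r\langle x,y\rangle)$, $r>0$ | $r^2z$ | zero on null vectors |
| $-\langle x,y\rangle^{k}$ on $\{\langle x,y\rangle>0\}$, $k>1$ | $(1-k)/z$, $z<0$ | nonnegative on all vectors |

## References

[1] Y.-H. Kim and R. J. McCann, *Continuity, curvature, and the general covariance of optimal transportation*, J. Eur. Math. Soc. 12 (2010), 1009–1040.

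[2] P. W. Y. Lee and J. Li, *New examples on spaces of negative sectional curvature satisfying Ma–Trudinger–Wang conditions*, arXiv:0911.3978.

[3] G. Loeper, *On the regularity of solutions of optimal transportation problems*, Acta Math. 202 (2009), 241–283.

[4] X.-N. Ma, N. S. Trudinger and X.-J. Wang, *Regularity of potential functions of the optimal transportation problem*, Arch. Ration. Mech. Anal. 177 (2005), 151–183.

[5] D. Nguyen, *Families of costs with zero and nonnegative MTW tensor in optimal transport and the c-divergences*, arXiv:2401.00953.

[6] N. S. Trudinger and X.-J. Wang, *On the second boundary value problem for Monge–Ampère type equations and optimal transportation*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 143–174.

[7] T.-K. L. Wong and J. Yang, *Pseudo-Riemannian geometry embeds information geometry in optimal transport*, arXiv:1906.00030.
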